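\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Com}{\operatorname{Comod}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\triangleright}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[Twisting does not preserve cosemisimplicity]{Twists of cosemisimple Hopf algebras need not be cosemisimple}
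\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a cosemisimple Hopf algebra $A$ with a Drinfeld twist $J$, we study whether the twisted Hopf algebra $A^J$ is cosemisimple. We show that it need not be. Over every field of characteristic $p\geq5$, we construct a finitely generated cosemisimple Hopf algebra, with antipode of finite order, which acquires a nonzero primitive element after twisting. Hence cosemisimplicity is not determined by the tensor category of modules. More generally, over any algebraically closed field other than $\overline{\FF}_2$ and $\overline{\FF}_3$, every finite-dimensional semisimple Hopf algebra embeds in a twist of a cosemisimple Hopf algebra. This gives counterexamples in every positive characteristic. The counterexamples are infinite-dimensional, and the finite-dimensional question of Aljadeff, Etingof, Gelaki and Nikshych is not settled here.
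\end{abstract}
\maketitle

\section{\bf Introduction}
A twist $J$ of a Hopf algebra $A$ changes the comultiplication of $A$, but not its tensor category of modules. A basic problem is to decide which properties of $A$ survive this operation. Semisimplicity survives, since the algebra is unchanged. For cosemisimplicity the answer is far from clear.

Recall that $A$ is cosemisimple exactly when it has a right integral $\lambda\in A^*$ with $\lambda(1)\neq0$. Aljadeff, Etingof, Gelaki and Nikshych proved that twists of a finite-dimensional \emph{unimodular} cosemisimple Hopf algebra are cosemisimple, and they left open whether unimodularity is needed (see \cite[Corollary 3.6 and Remark 3.9]{AEGN}). Wang, Liu and Li \cite[Theorem 5.1]{WLL} expressed a right integral $\lambda^J$ on $A^J$ in terms of $\lambda$ without assuming unimodularity, and they used this expression to reprove the gauge invariance of the indicators $\nu_n(A)$. They then returned to the same question: does $\lambda(1)\neq0$ imply $\lambda^J(1)\neq0$ (see \cite[Remark 5.2]{WLL})?

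In finite dimension $d$, the answer is positive in characteristic zero \cite{LR} and in characteristic large compared with $d$ \cite{EG}, because a cosemisimple Hopf algebra is then semisimple, and hence unimodular. In general a positive answer would follow from Kaplansky's fifth conjecture, which predicts that the non-unimodular case does not occur in finite dimension. On the other hand, the question makes sense in any dimension, and there are many infinite-dimensional cosemisimple Hopf algebras with nontrivial modular character.

The present paper answers the question negatively in that generality. Over every field $\kk$ of characteristic $p\geq5$, we construct a finitely generated cosemisimple Hopf algebra $A$, whose antipode has finite order, and a twist $J\in A\otimes A$ such that $A^J$ is not cosemisimple (see Theorem \ref{counter}). In the notation above,
$$\lambda(1)=1\quad\text{and}\quad\lambda^J(1)=0.$$
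Counterexamples also exist in characteristics $2$ and $3$, over algebraically closed fields that are not algebraic over the prime field.

Behind these examples is a general embedding theorem. Let $\kk$ be algebraically closed and different from $\overline{\FF}_2$ and $\overline{\FF}_3$. We show that for \emph{every} finite-dimensional semisimple Hopf algebra $B$ over $\kk$ there is an embedding of Hopf algebras
$$B\hookrightarrow A^J$$
with $A$ cosemisimple (see Theorem \ref{main}). In characteristic $p$, one may take for $B$ the algebra of functions on a group of order $p$, which is not cosemisimple.

The closest earlier result known to us is due to De Commer \cite{DC}, who showed that a cocycle twist of a compact quantum group can be non-compact. His cocycle lies in a von Neumann algebraic tensor product. Here $J$ is a finite sum of tensors, and the mechanism is different.

Our method draws on the following known constructions: Wang's free products \cite{Wa}; Ulbrich's correspondence between fiber functors and Galois extensions \cite{U1}; and the description of module categories over quantum $SL(2)$ by Etingof and Ostrik \cite{EO}. We also use the subcategory of a free product generated by the objects $U^\vee\otimes V\otimes U$. This device underlies the free composition of Bisch and Jones \cite{BJ}, and the description of Bichon's free wreath products \cite{Bi} given in \cite{LT,FP}. The new point is that a suitable fiber functor on this subcategory carries a twist, and that such fiber functors exist even when $\dim B=0$ in $\kk$.

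We stress that our counterexamples are infinite-dimensional. The question of \cite{AEGN,WLL} was posed for finite-dimensional Hopf algebras, and we have not been able to settle that case. Our result shows that a positive answer cannot follow just from the twist identities, the identities satisfied by $\lambda$ and the finite order of the antipode (see Remark \ref{integral}).

The paper is organized as follows. Section 2 fixes notation and recalls the standard facts we need. In Section 3, we produce a twist from a compatible family of coactions. In Section 4, we obtain such coactions from free products, under a condition on $B$ that we call admissibility. In Section 5, we embed semisimple Hopf algebras into admissible ones. In Section 6, we prove the main theorems and discuss what they say about integrals.

\section{\bf Preliminaries}
We work over a field $\kk$, and all categories and functors are $\kk$-linear. We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$ for a comultiplication and $x\mapsto x_{[0]}\otimes x_{[1]}$ for a right coaction. For a Hopf algebra $H$, we denote by $\Rep(H)$ the category of finite-dimensional left modules and by $\Com(H)$ that of finite-dimensional right comodules. If $H$ is finite-dimensional, then $\Rep(H)=\Com(H^*)$ as monoidal categories. For a finite group $G$, we write $\kk^G=(\kk G)^*$ and $\Rep(G)=\Rep(\kk G)$.

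A \emph{twist} of a Hopf algebra $A$ is an invertible element $J$ of the algebraic tensor product $A\otimes A$ such that $(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1$ and
\begin{equation}\label{twist}
(\Delta\otimes\id)(J)(J\otimes1)=(\id\otimes\Delta)(J)(1\otimes J).
\end{equation}
The algebra $A$, with the same counit and the comultiplication $\Delta^J(a)=J^{-1}\Delta(a)J$, is a Hopf algebra $A^J$. The categories of modules over $A$ and over $A^J$ are monoidally equivalent.

A \emph{right integral} on $A$ is a functional $\lambda$ with $\lambda(a_{(1)})a_{(2)}=\lambda(a)1$ for all $a\in A$. The Hopf algebra $A$ is cosemisimple if and only if $\lambda(1)\neq0$ for some right integral $\lambda$ (see \cite[Chapter XIV]{Sw}). In particular, cosemisimplicity is preserved by field extensions. If $x$ is primitive, then the defining identity gives $\lambda(1)x=0$. Thus a cosemisimple Hopf algebra has no nonzero primitive element.

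A semisimple category is \emph{split} if each simple object has endomorphism ring $\kk$. We call a Hopf algebra \emph{split semisimple} if it is a finite product of matrix algebras over $\kk$, and \emph{split cosemisimple} if it is a direct sum of matrix coalgebras over $\kk$. In a split semisimple tensor category, the left and right duals of an object are isomorphic (see \cite[Proposition 4.8.1]{EGNO}). We denote by $U^\vee$ the dual of $U$ equipped with morphisms
$$\eta:\mathbf 1\longrightarrow U^\vee\otimes U,\qquad e:U\otimes U^\vee\longrightarrow\mathbf 1.$$

Let $\cM$ be a split semisimple category with a finite set $\Omega$ of isomorphism classes of simple objects. An \emph{action} $\act$ of a tensor category on $\cM$ is a monoidal functor to the category of endofunctors of $\cM$. Equivalently, it is a monoidal functor to finite-dimensional bimodules over the algebra $\kk^\Omega$. For any action, $U\act-$ is left adjoint to $U^\vee\act-$. Direct sums of actions are actions. The categories $\Rep(H)$ and $\Com(H)$ act on $\Vect$, and hence on any $\cM$, through their forgetful functors. We call this the \emph{scalar action}.

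We shall use Tannaka reconstruction in the following form (see \cite{U2} and \cite[Section 5.4]{EGNO}). Let $\cD$ be a semisimple tensor category and $\omega:\cD\to\Vect$ a monoidal functor. Then there are a cosemisimple Hopf algebra $A$ and a monoidal equivalence $\cD\simeq\Com(A)$ that identifies $\omega$ with the forgetful functor. Note that $\omega$ is automatically exact. It is also faithful, since $\mathbf 1$ is a direct summand of $Y^\vee\otimes Y$ for every $Y\neq0$.

\section{\bf Twists from compatible coactions}
In this section, we show that a certain family of coactions of $A$ determines a twist of $A$. No semisimplicity is assumed.

Let $B$ be a finite-dimensional Hopf algebra. For $V,W\in\Rep(B)$, define
\begin{equation}\label{mu}
\begin{gathered}
\mu_{V,W}:(V\otimes B)\otimes(W\otimes B)\longrightarrow V\otimes W\otimes B,\\
(v\otimes b)\otimes(w\otimes c)\longmapsto v\otimes b_{(1)}w\otimes b_{(2)}c.
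\end{gathered}
\end{equation}
Thus $\mu_{\kk,\kk}$ is the multiplication of $B$.

\begin{prop}\label{proptwist}
Let $A$ be a Hopf algebra. Suppose that for each $V\in\Rep(B)$ the vector space $V\otimes B$ carries a right $A$-coaction $\rho_V$, and that
\begin{enumerate}
\item[(a)] $f\otimes\id_B$ is colinear for every morphism $f$ of $\Rep(B)$;
\item[(b)] every $\mu_{V,W}$ is colinear;
\item[(c)] $\rho_\kk(1)=1\otimes1$.
\end{enumerate}
Put $\rho=\rho_\kk:B\to B\otimes A$ and $\iota=(\varepsilon\otimes\id)\rho:B\to A$. Then $A$ has a twist $J\in\iota(B)\otimes A$ such that $\iota:B\to A^J$ is a Hopf algebra map. Moreover, $\ker\iota$ is a proper ideal of $B$ and a subcomodule for $\rho$.
\end{prop}
\begin{proof}
By (b) and (c), $\rho$ is a unital algebra map, and hence so is $\iota$. The comodule axioms for $\rho$ give
\begin{equation}\label{iota}
\varepsilon\iota=\varepsilon,\qquad\Delta\iota=(\iota\otimes\id)\rho.
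\end{equation}
This proves the assertion about $\ker\iota$.

Put $T=T^1\otimes T^2\otimes T^3=\rho_B(1\otimes1)\in B\otimes B\otimes A$, with summation understood. Applying (a) to the map $B\to V$, $b\mapsto bv$, we get $\rho_V(v\otimes1)=T^1v\otimes T^2\otimes T^3$. Since $\mu_{V,\kk}$ is colinear,
\begin{equation}\label{rhoV}
\rho_V(v\otimes b)=T^1v\otimes T^2b_{[0]}\otimes T^3b_{[1]}.
\end{equation}

We claim that $T$ is invertible. For any $V$, the endomorphism
$$\Theta_V:x\otimes a\longmapsto x_{[0]}\otimes x_{[1]}a$$
of $(V\otimes B)\otimes A$ is bijective, with inverse $x\otimes a\mapsto x_{[0]}\otimes S(x_{[1]})a$. By \eqref{rhoV}, the map $\Theta_B$ is $\id_B\otimes\Theta_\kk$ followed by left multiplication by $T$. So left multiplication by $T$ is bijective on $B\otimes B\otimes A$, which proves the claim.

The element $T$ satisfies the following identities:
\begin{align}
T\,(\id\otimes\rho)(\Delta(b))&=(\Delta\otimes\id)(\rho(b))\,T\quad\text{for }b\in B,\label{T1}\\
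(\Delta\otimes\id\otimes\id)(T)&=(\id\otimes\Delta\otimes\id)(T)\,(1\otimes T),\label{T2}\\
(\id\otimes\id\otimes\Delta)(T)&=(T\otimes1)\,(\id\otimes\rho\otimes\id)(T).\label{T3}
\end{align}
In view of \eqref{rhoV}, the first is the colinearity of $\mu_{\kk,B}$ evaluated at $b\otimes(1\otimes1)$. The second is the colinearity of $\mu_{B,B}$ evaluated at $(1\otimes1)\otimes(1\otimes1)$. The third is the coassociativity of $\rho_B$ evaluated at $1\otimes1$. Also, (c) and the counit axiom for $\rho_B$ give
\begin{equation}\label{T4}
(\varepsilon\otimes\id\otimes\id)(T)=1\otimes1,\qquad(\id\otimes\id\otimes\varepsilon)(T)=1\otimes1.
\end{equation}

Define
$$L=(\id\otimes\varepsilon\otimes\id)(T)\in B\otimes A,\qquad J=(\iota\otimes\id)(L)\in A\otimes A.$$
The element $J$ is invertible because $T$ is. By \eqref{iota} and \eqref{T4}, we have $(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1$. Applying $\varepsilon$ to the last tensor factor $B$ in \eqref{T1}--\eqref{T3}, we obtain
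\begin{align}
L\,(\id\otimes\iota)(\Delta(b))&=\rho(b)\,L,\label{L1}\\
(\Delta\otimes\id)(L)&=T\,(1\otimes L),\label{L2}\\
(\id\otimes\Delta)(L)&=(L\otimes1)\,(\id\otimes\iota\otimes\id)(T).\label{L3}
\end{align}
Applying $\iota\otimes\id$ to \eqref{L1} and using \eqref{iota}, we have
\begin{equation}\label{conj}
J\,(\iota\otimes\iota)(\Delta(b))=\Delta(\iota(b))\,J\quad\text{for }b\in B.
\end{equation}
Therefore
\begin{align*}
(\id\otimes\Delta)(J)(1\otimes J)
&=(J\otimes1)\,(\iota\otimes\iota\otimes\id)\bigl(T(1\otimes L)\bigr)&&\text{by \eqref{L3}}\\
&=(J\otimes1)\,(\iota\otimes\iota\otimes\id)\bigl((\Delta\otimes\id)(L)\bigr)&&\text{by \eqref{L2}}\\
&=(\Delta\otimes\id)(J)(J\otimes1)&&\text{by \eqref{conj}}.
\end{align*}
Thus $J$ is a twist. Now \eqref{conj} reads $\Delta^J\iota=(\iota\otimes\iota)\Delta$. So $\iota:B\to A^J$ is a bialgebra map, and hence a Hopf algebra map.
\end{proof}

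\section{\bf Free products and admissible Hopf algebras}
In this section, we construct the coactions of Proposition \ref{proptwist} with $A$ cosemisimple. We first need to glue actions of several tensor categories on one category.

The free product $K_1*\cdots*K_n$ of Hopf algebras is their coproduct as algebras, with the Hopf structure extending those of the factors. The first assertion of the next lemma is the algebraic form of a theorem of Wang \cite{Wa}. The proof of the second follows the idea of \cite{U1}.

\begin{lem}\label{free}
Let $K_1,\dots,K_n$ be split cosemisimple Hopf algebras. Then $K=K_1*\cdots*K_n$ is split cosemisimple. Any actions of the categories $\Com(K_i)$ on the same finite split semisimple category $\cM$ extend to an action of $\Com(K)$ on $\cM$.
\end{lem}
\begin{proof}
We use the following normal form (see \cite{Co}). Let $R$ be a semisimple algebra, and let $Z_i$ be rings containing $R$ with $R$-bimodule decompositions $Z_i=R\oplus\overline Z_i$. Then the coproduct of the $Z_i$ over $R$ is
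\begin{equation}\label{normal}
R\ \oplus\ \bigoplus_{m\geq1}\ \bigoplus_{i_j\neq i_{j+1}}\overline Z_{i_1}\otimes_R\cdots\otimes_R\overline Z_{i_m}.
\end{equation}

Call $(V_1,\dots,V_m)$, $m\geq0$, a \emph{reduced word} if $V_j$ is a nontrivial simple $K_{i_j}$-comodule and $i_j\neq i_{j+1}$ for all $j$. Let $C_V$ denote the coefficient coalgebra of $V$. By \eqref{normal} with $R=\kk$, the coalgebra $K$ is the direct sum of the matrix coalgebras $C_{V_1}\otimes\cdots\otimes C_{V_m}$ over all reduced words. Hence $K$ is split cosemisimple. Its simple comodules are the products $V_1\otimes\cdots\otimes V_m$ of reduced words, and these are pairwise non-isomorphic.

Now let $R=\kk^\Omega$, and regard the given actions as monoidal functors $F_i$ from $\Com(K_i)$ to $R$-bimodules. Extend $F_i$ to all comodules by direct sums. Since $K_i$ is an algebra in its category of right comodules, $Z_i=F_i(K_i)$ is a ring containing $R$. We have
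$$Z_i=R\oplus\bigoplus_VF_i(C_V),$$
where $V$ runs over the nontrivial simple comodules. The comultiplication $K_i\to K_i\otimes K_i$ is a map of right comodule algebras if the first factor is given the trivial coaction. Applying $F_i$, we see that $Z_i$ is a left $K_i$-comodule algebra, whose isotypic components are $R$ and the $F_i(C_V)$. As $F_i$ is exact, the canonical isomorphism $V\cong V\square_{K_i}K_i$ yields a monoidal isomorphism $F_i(V)\cong V\square_{K_i}Z_i$. Here $\square$ denotes the cotensor product.

Let $Z$ be the coproduct of the $Z_i$ over $R$. The coactions on the $Z_i$ extend to a left $K$-comodule algebra structure on $Z$. For $W\in\Com(K)$, put $F(W)=W\square_KZ$. Multiplication in $Z$ gives natural and associative maps
\begin{equation}\label{lax}
F(W)\otimes_RF(W')\longrightarrow F(W\otimes W').
\end{equation}
By \eqref{normal}, the isotypic component of $Z$ belonging to a reduced word is
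$$F_{i_1}(C_{V_1})\otimes_R\cdots\otimes_RF_{i_m}(C_{V_m}),$$
and $C_{V_1}\otimes\cdots\otimes C_{V_m}$ coacts on it factor by factor. It follows that $F(\kk)=R$, that $F$ restricts to $F_i$ on $\Com(K_i)$, and that
\begin{equation}\label{words}
F(V_1)\otimes_R\cdots\otimes_RF(V_m)\longrightarrow F(V_1\otimes\cdots\otimes V_m)
\end{equation}
is bijective for every reduced word.

We show by induction on $m$ that \eqref{words} is bijective whenever each $V_j$ is a comodule over one of the $K_i$. We may assume that the $V_j$ are simple. If the word is not reduced, then either some $V_j$ is trivial or two neighbours are comodules over the same $K_i$. In the first case we delete $V_j$. In the second we replace the two neighbours by their tensor product, which is allowed because $F_i$ is monoidal. This completes the induction. Consequently \eqref{lax} is bijective for simple $W,W'$, and hence for all $W,W'$. Thus $F$ is the required action.
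\end{proof}

\begin{defn}\label{defadm}
A split semisimple Hopf algebra $B$ is called \emph{admissible} if there exist
\begin{itemize}
\item a finite split semisimple category $\cM=\Rep(B)\oplus\cM'$ and a simple object $o\in\cM$,
\item a split cosemisimple Hopf algebra $K$ and an action of $\Com(K)$ on $\cM$,
\item an object $U\in\Com(K)$,
\end{itemize}
such that $U\act o$ is isomorphic to the regular module $B$, and $U^\vee\act V$ is a direct sum of copies of $o$ for every $V\in\Rep(B)$.
\end{defn}

Note that admissibility depends only on the algebra structure of $B$. The following theorem is the core of the construction.

\begin{thm}\label{admissible}
Let $B$ be an admissible Hopf algebra. Then there exist a finitely generated cosemisimple Hopf algebra $A$, a twist $J$ of $A$ and an injective Hopf algebra map $B\to A^J$. If $\kk$ is algebraic over a finite field, then the antipode of $A$ has finite order.
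\end{thm}
\begin{proof}
Let $\Rep(B)=\Com(B^*)$ act on $\cM$ by tensor product on the summand $\Rep(B)$, and by the scalar action on $\cM'$. By Lemma \ref{free}, this action and that of $\Com(K)$ extend to an action of the split semisimple tensor category $\Com(B^**K)$. In this category, put
$$E(V)=U^\vee\otimes V\otimes U\quad\text{for }V\in\Rep(B).$$
Let $\cD$ be the full subcategory of direct summands of finite direct sums of tensor products of the objects $E(V)$, the empty product included. Since $E(V)^\vee\cong E(V^\vee)$, it is a semisimple tensor category.

\emph{Step 1: the Hopf algebra $A$.} By Definition \ref{defadm}, $E(V)\act o$ is a direct sum of copies of $o$. Hence the same holds for $Y\act o$, for every $Y\in\cD$. Therefore
$$\omega(Y)=\Hom_{\cM}(o,Y\act o)$$
defines a monoidal functor $\cD\to\Vect$. Its structure isomorphism
$$\omega(Y)\otimes\omega(Y')\longrightarrow\omega(Y\otimes Y')$$
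sends $f\otimes g$ to $(\id_Y\act g)\circ f$. Let $A$ be the cosemisimple Hopf algebra reconstructed from $(\cD,\omega)$.

The object $E(B)$ generates $\cD$ and is isomorphic to its dual. So its coefficient coalgebra $C$ generates $A$ as an algebra, and $S(C)=C$. If $\kk$ is algebraic over a finite field, then the automorphism $S^2$ of the finite-dimensional space $C$ has finite order. As $S^2$ is an algebra map, it then has finite order on $A$.

\emph{Step 2: the twist.} Fix an isomorphism $U\act o\cong B$. Adjunction and evaluation at $1\in B$ give isomorphisms
$$\omega(E(V))\cong\Hom_{\cM}\bigl(U\act o,V\act(U\act o)\bigr)\cong\Hom_B(B,V\otimes B)\cong V\otimes B,$$
which are natural in $V$. Thus the spaces $V\otimes B$ are $A$-comodules, and condition (a) of Proposition \ref{proptwist} holds. The morphism $\eta:\mathbf 1\to E(\kk)$ is sent by $\omega$ to the unit map $\kk\to B$, so (c) holds.

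The evaluation $e:U\otimes U^\vee\to\mathbf 1$ induces morphisms
$$m_{V,W}:E(V)\otimes E(W)\longrightarrow E(V\otimes W).$$
Under the adjunction, $\omega(m_{V,W})$ sends a pair of $B$-linear maps $f:B\to V\otimes B$ and $g:B\to W\otimes B$ to $(\id_V\otimes g)\circ f$. If $f(1)=v\otimes b$ and $g(1)=w\otimes c$, then the value of this composite at $1$ is
$$v\otimes g(b)=v\otimes b_{(1)}w\otimes b_{(2)}c.$$
Hence $\omega(m_{V,W})=\mu_{V,W}$, and (b) holds. Proposition \ref{proptwist} now gives a twist $J$ and a Hopf algebra map $\iota:B\to A^J$.

\emph{Step 3: injectivity.} The algebra $B$ is the image under $\omega$ of the algebra $E=E(\kk)=U^\vee\otimes U$ in $\cD$. Since $\ker\iota$ is a proper ideal and a subcomodule, it equals $\omega(I)$ for a proper two-sided ideal $I$ of $E$. Suppose that $I\neq0$. The composite
$$U\otimes I\otimes U^\vee\longrightarrow U\otimes U^\vee\otimes U\otimes U^\vee\xrightarrow{\ e\otimes e\ }\mathbf 1$$
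corresponds by duality to the inclusion $I\to E$. It is therefore nonzero, and so an epimorphism. Tensoring it with $U^\vee$ on the left and with $U$ on the right, we find that the multiplication $E\otimes I\otimes E\to E$ is an epimorphism. Then $I=E$, a contradiction. Thus $\iota$ is injective.
\end{proof}

\section{\bf Constructions of admissible Hopf algebras}
In this section, we embed semisimple Hopf algebras into admissible ones. If the characteristic is not $2$ or $3$, this can be done with finite groups. In the remaining characteristics we use the Temperley--Lieb category.

By a \emph{list} we mean a finite multiset of positive integers. We write $d^{[r]}$ for the list consisting of $r$ copies of $d$. The \emph{degree list} of a split semisimple Hopf algebra is the list of dimensions of its simple modules.

A \emph{step} from a list $x$ to a list $y$ consists of the following data:
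\begin{itemize}
\item a finite group $G$ such that $\kk G$ is split semisimple, and an object $X\in\Rep(G)$;
\item an action of $\Rep(G)$ on a finite split semisimple category;
\item disjoint sets $I$ and $I'$ of simple objects of that category, indexing the entries of $x$ and of $y$ respectively.
\end{itemize}
We require that $X^\vee\act j$ be a direct sum of objects of $I$ for each $j\in I'$, and that
$$X\act\bigoplus_{i\in I}i^{\oplus x_i}\cong\bigoplus_{j\in I'}j^{\oplus y_j}.$$

\begin{lem}\label{chain}
If the degree list of a split semisimple Hopf algebra $B$ can be reached from the list $(1)$ by finitely many steps, then $B$ is admissible.
\end{lem}
\begin{proof}
Let the steps use the pairs $(G_1,X_1),\dots,(G_n,X_n)$. Let $\Omega_0=\{o\},\Omega_1,\dots,\Omega_n$ be disjoint sets indexing the successive lists. Let $\cM$ be the split semisimple category whose set of simple objects is
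$$\Omega_0\sqcup\cdots\sqcup\Omega_n\sqcup\Omega',$$
where $\Omega'$ is a sufficiently large finite set.

Identify the category of the $r$-th step with a direct summand of $\cM$, so that $I=\Omega_{r-1}$, $I'=\Omega_r$, and its other simple objects lie in $\Omega'$. Let $\Rep(G_r)$ act on the complementary summand by the scalar action. By Lemma \ref{free}, these actions extend to an action of $\Com(K)$ on $\cM$, where $K=\kk^{G_1}*\cdots*\kk^{G_n}$.

Put $U=X_n\otimes\cdots\otimes X_1$. Then $U\act o$ is a direct sum of the objects of $\Omega_n$, with multiplicities given by the degree list of $B$. We may therefore identify the summand spanned by $\Omega_n$ with $\Rep(B)$ in such a way that $U\act o\cong B$. Finally, $U^\vee\cong X_1^\vee\otimes\cdots\otimes X_n^\vee$ sends every object of $\Omega_n$ to a direct sum of copies of $o$.
\end{proof}

Suppose that $\operatorname{char}\kk\neq2$. Let $D$ be the dihedral group of order $8$. The algebra $\kk D$ is split semisimple. It has four one-dimensional modules $\chi_1,\dots,\chi_4$ and one self-dual simple module $X$ of dimension $2$. These satisfy
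$$X\otimes X\cong\chi_1\oplus\cdots\oplus\chi_4,\qquad X\otimes\chi_i\cong X.$$
Hence the action of $\Rep(D)$ on itself gives a step
\begin{equation}\label{move1}
(a)\longrightarrow(a,a,a,a).
\end{equation}

Next, let $N\subset D$ be a Klein four-group, and let $\Rep(D)$ act on $\Rep(N)$ by restriction. Take for $I$ the two characters of $N$ that are trivial on the center of $D$, and for $I'$ the other two. Tensoring with $X|_N$ sends each member of $I$ to the sum of the two members of $I'$, and vice versa. This gives a step
\begin{equation}\label{move2}
(a,b)\longrightarrow(a+b,a+b).
\end{equation}

Taking direct sums of these two actions, we may divide a list into singletons and pairs, apply \eqref{move1} to each singleton and \eqref{move2} to each pair, and regard the whole operation as one step. We write $x\to_hy$ if $y$ is obtained from $x$ by exactly $h$ steps of this kind. For fixed $h$, this relation is compatible with disjoint unions of lists. We say that a positive integer $c$ is a \emph{cost} of $d$ if
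$$1^{[c]}\to_h d^{[4^h]}\quad\text{for all sufficiently large }h.$$

\begin{lem}\label{cost}
Every positive integer has a cost. The integer $1$ has cost $1$, the integer $2$ has cost $4$, and both $16$ and $22$ are costs of $4$.
\end{lem}
\begin{proof}
Repeated use of \eqref{move1} shows that $1$ has cost $1$. Suppose that $c$ and $c'$ are costs of $d$ and $d'$. For large $h$, using \eqref{move2} in the last step, we have
$$1^{[2c+2c']}\to_h d^{[2\cdot4^h]}\sqcup (d')^{[2\cdot4^h]}\to_1(d+d')^{[4^{h+1}]}.$$
So $2c+2c'$ is a cost of $d+d'$, and every positive integer has a cost by induction. In particular, $2=1+1$ has cost $4$ and $3=2+1$ has cost $10$. The decompositions $4=2+2$ and $4=3+1$ then give the costs $16$ and $22$.
\end{proof}

The two different costs of $4$ provide the freedom used in the next proof.

\begin{prop}\label{groups}
Let $B$ be a split semisimple Hopf algebra. In each of the following cases, $B$ is a Hopf subalgebra of an admissible Hopf algebra:
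\begin{enumerate}
\item $\kk$ is algebraically closed and $\operatorname{char}\kk\neq2,3$;
\item $\kk=\FF_p$ with $p\geq5$, and $B=\kk^{\ZZ/p}$.
\end{enumerate}
\end{prop}
\begin{proof}
The degree list of $B_1=B\otimes\kk D\otimes\kk D$ contains an entry $4$. Choose a cost for every entry of this list, taking $16$ for the entries equal to $4$. Let $c$ be the sum of the chosen costs. For positive integers $M$ and $h$, put
$$B'=B_1\otimes\kk^{\ZZ/(4^hM)}.$$
This is a split semisimple Hopf algebra containing $B$. Its degree list consists of $4^hM$ copies of that of $B_1$.

Let $0\leq j\leq M$. Take $M$ copies of the degree list of $B_1$, and in $j$ of them change the chosen cost of one entry $4$ from $16$ to $22$. By Lemma \ref{cost}, for large $h$ the degree list of $B'$ is reached in $h$ steps from $1^{[Mc+6j]}$. By Lemma \ref{chain}, it remains to choose $M$ and $j$ so that the latter list can be reached from $(1)$.

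(1) Let $m=6^s$. For large $s$, the interval $[m^2/(c+6),\,m^2/c]$ contains a multiple $M$ of $6$. Then $j=(m^2-Mc)/6$ is an integer with $0\leq j\leq M$, and $Mc+6j=m^2$.

Let $G$ be the Heisenberg group of order $m^3$ over $\ZZ/m$. Its order is invertible in $\kk$. It has a simple module $Y$ of dimension $m$ such that $Y\otimes Y^\vee$ is the direct sum of the $m^2$ one-dimensional modules $\chi$, and $Y^\vee\otimes\chi\cong Y^\vee$ for each $\chi$. Let $\Rep(G)$ act on itself, take $I=\{Y^\vee\}$, and let $I'$ be the set of all $\chi$. Then $Y$ defines a step from $(1)$ to $1^{[m^2]}$.

(2) The degree list of $B_1$ is $1^{[16p]}\sqcup2^{[8p]}\sqcup4^{[p]}$, so we may take $c=64p$. This is even and prime to $3$. For large $s$, the interval $[4^s/(c+6),\,4^s/c]$ contains an integer $M$ with $Mc\equiv1\pmod3$. Then $j=(4^s-Mc)/6$ is an integer with $0\leq j\leq M$, and $Mc+6j=4^s$. Finally, $(1)\to_s1^{[4^s]}$ by \eqref{move1}.
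\end{proof}

We now turn to the second construction. For $t\in\kk$, let $\mathcal{TL}(t)$ be the additive, idempotent complete Temperley--Lieb category. It is the universal such monoidal category containing an object $U$ and morphisms $\eta:\mathbf 1\to U\otimes U$ and $e:U\otimes U\to\mathbf 1$ that satisfy the two duality identities and $e\eta=t$. If $t$ is transcendental over the prime field, then all Jones--Wenzl idempotents exist and $\mathcal{TL}(t)$ is split semisimple (see \cite[Chapter XII]{Tu} and \cite{EO}).

For such $t$, the bilinear form on $\kk^2$ with matrix
$$\begin{pmatrix}1&1\\0&(2-t)^{-1}\end{pmatrix},$$
together with its inverse copairing, defines a monoidal functor $\mathcal{TL}(t)\to\Vect$. Hence $\mathcal{TL}(t)\simeq\Com(K)$ for a split cosemisimple Hopf algebra $K$, which is a form of quantum $SL(2)$.

\begin{prop}\label{TL}
Suppose that $\kk$ is algebraically closed and contains an element $t$ transcendental over the prime field. Then every finite-dimensional semisimple Hopf algebra $B$ is a Hopf subalgebra of an admissible Hopf algebra.
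\end{prop}
\begin{proof}
We may replace $B$ by $B\otimes\kk G$, where $G$ is a nonabelian finite group whose order is invertible in $\kk$. Thus we may assume that $B=\prod_{l=1}^rM_{n_l}(\kk)$ as an algebra, with $n_1\geq2$. We show that such a $B$ is admissible.

We first choose matrices $Q_l\in GL_{n_l}(\kk)$ such that
\begin{equation}\label{Q}
\tr(Q_l^{-1})=t\ \text{ for all }l,\qquad\sum_{l=1}^r\tr(Q_l)=t.
\end{equation}
For $l\geq2$, take $Q_l=\operatorname{diag}\bigl((t-n_l+1)^{-1},1,\dots,1\bigr)$. Put
$$b=t-n_1+2,\qquad a=b-\sum_{l\geq2}\tr(Q_l).$$
Both $a$ and $b$ are nonzero, since as rational functions of $t$ they have a pole at infinity. Let $Q'$ be a $2\times2$ matrix with trace $a$ and determinant $a/b$. Its inverse has trace $b$. Hence \eqref{Q} holds with $Q_1=Q'\oplus I_{n_1-2}$.

Define $\varphi:B\to\kk$ by $\varphi((z_l)_l)=\sum_l\tr(Q_lz_l)$. Let $e_{uv}$ be the matrix units of the $l$-th factor. The elements $e_{uv}$ and $Q_l^{-1}e_{vu}$, taken over all $l,u,v$, form bases $\{x_i\}$ and $\{y_i\}$ of $B$ with $\varphi(y_ix_j)=\delta_{ij}$. Hence, for $z\in B$,
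\begin{equation}\label{frob}
\begin{gathered}
\sum_ix_i\varphi(y_iz)=z=\sum_i\varphi(zx_i)y_i,\\
\sum_izx_i\otimes y_i=\sum_ix_i\otimes y_iz.
\end{gathered}
\end{equation}
The sum $\sum_{u,v}e_{uv}Q_l^{-1}e_{vu}$ is the scalar matrix $\tr(Q_l^{-1})$. So \eqref{Q} gives
\begin{equation}\label{loops}
\sum_ix_iy_i=t\,1,\qquad\varphi(1)=t.
\end{equation}

Let $\cM=\Rep(B)\oplus\Vect$ be the category of finite-dimensional modules over $R=B\times\kk$. Consider the $R$-bimodule $P={}_BB_\kk\oplus{}_\kk B_B$. Then
$$P\otimes_RP={}_B(B\otimes B)_B\oplus{}_\kk B_\kk.$$
Define maps $\eta:R\to P\otimes_RP$ and $e:P\otimes_RP\to R$ by
$$\eta(z,s)=\Bigl(\sum_izx_i\otimes y_i,\ s1\Bigr),\qquad e(z\otimes z',z'')=\bigl(zz',\varphi(z'')\bigr).$$
By \eqref{frob} and the unit axiom of $B$, they are bimodule maps satisfying the duality identities. By \eqref{loops}, we have $e\eta=t$. Thus $\mathcal{TL}(t)$ acts on $\cM$, and its generator $U=U^\vee$ acts as $P\otimes_R-$.

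Let $o$ be the simple object of the summand $\Vect$. Then $U\act o$ is the regular module $B$. For $V\in\Rep(B)$, the object $U^\vee\act V$ is the underlying vector space of $V$, which is a direct sum of copies of $o$. Hence $B$ is admissible.
\end{proof}

\section{\bf Twists that are not cosemisimple}
In this section, we combine the preceding results and explain their meaning for integrals. We begin with the embedding theorem.

\begin{thm}\label{main}
Let $\kk$ be an algebraically closed field other than $\overline{\FF}_2$ and $\overline{\FF}_3$. For every finite-dimensional semisimple Hopf algebra $B$ over $\kk$, there exist a finitely generated cosemisimple Hopf algebra $A$ and a twist $J$ of $A$ such that $B$ is isomorphic to a Hopf subalgebra of $A^J$.
\end{thm}
\begin{proof}
If $\operatorname{char}\kk\neq2,3$, then $B$ embeds in an admissible Hopf algebra by Proposition \ref{groups}(1). Otherwise $\kk$ contains an element transcendental over the prime field, and the same conclusion follows from Proposition \ref{TL}. It remains to apply Theorem \ref{admissible}.
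\end{proof}

\begin{thm}\label{counter}
Let $\kk$ be a field of characteristic $p>0$. Assume either that $p\geq5$, or that $\kk$ is algebraically closed and not algebraic over $\FF_p$. Then there exist a finitely generated cosemisimple Hopf algebra $A$ over $\kk$ and a twist $J$ of $A$ such that $A^J$ has a nonzero primitive element. In particular, $A^J$ is not cosemisimple. If $p\geq5$, then $A$ and $J$ can be defined over $\FF_p$, and the antipode of $A$ can be taken to have finite order.
\end{thm}
\begin{proof}
Let $B=\kk^{\ZZ/p}$. The inclusion $\ZZ/p\to\kk$ is an additive function, and so it is a nonzero primitive element of $B$. It is therefore enough to embed $B$ into $A^J$.

If $p\geq5$, we apply Proposition \ref{groups}(2) and Theorem \ref{admissible} over $\FF_p$, and then extend scalars to $\kk$. If $\kk$ is algebraically closed and not algebraic over $\FF_p$, we apply Theorem \ref{main}.
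\end{proof}

\begin{rem}\label{integral}
Let $A$ be any cosemisimple Hopf algebra, with integral $\lambda$ normalized by $\lambda(1)=1$. Its antipode is bijective, and there is a character $\alpha$ of $A$ such that
$$\lambda(ab)=\lambda\bigl(\alpha(b_{(1)})S^2(b_{(2)})a\bigr),\qquad\lambda(ab_{(1)})b_{(2)}=\lambda(a_{(1)}b)S^{-1}(a_{(2)})$$
for all $a,b\in A$ (see \cite{BBT}). These are the only properties of $\lambda$ used in the proof of \cite[Theorem 5.1]{WLL}. So in any dimension the formula given there,
$$\lambda^J(a)=\lambda\bigl(S^2(R^{-1})S(Q_J^{-1})Q_J\,a\bigr),$$
defines a nonzero right integral on $A^J$. Here $Q_J=S(J^{(1)})J^{(2)}$ and $R=(\alpha\otimes\id)(J^{-1})$. For the pair $(A,J)$ of Theorem \ref{counter}, we thus have $\lambda(1)=1$ and $\lambda^J(1)=0$.

On the other hand, if $\alpha=\varepsilon$, then $R=1$ and, as in \cite{AEGN},
$$\lambda^J(1)=\lambda\bigl(S(Q_J^{-1})S(J^{(1)})J^{(2)}\bigr)=(\lambda\circ S)\bigl(J^{(1)}Q_J^{-1}S(J^{(2)})\bigr)=1.$$
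Hence the unimodular result of \cite{AEGN} holds in any dimension, and in that generality its hypothesis cannot be dropped.
\end{rem}

\begin{rem}
The counterexamples obtained by our method are necessarily infinite-dimensional. Let $B'$ be the admissible Hopf algebra used in the proof of Theorem \ref{counter}. The category $\cD$ has two fiber functors, namely $\omega$ and the forgetful functor of the free product. On $U^\vee\otimes U$ they have dimensions $\dim B'$ and $(\dim U)^2$. These differ, since the second is a power of $2$ and the first is not. If $\cD$ had only finitely many simple objects, both would equal the Frobenius--Perron dimension.

We do not know whether a finite-dimensional counterexample exists. We also do not know whether there is an infinite-dimensional counterexample in characteristic zero.
\end{rem}

\begin{exa}
Let $\kk=\FF_5$. In the proof of Proposition \ref{groups}(2), we have $c=320$ and
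$$4^8=320\cdot203+6\cdot96.$$
So we may take $s=8$, $M=203$, $j=96$ and $h=3$. Thus
$$B'=\kk^{\ZZ/5}\otimes\kk D\otimes\kk D\otimes\kk^{\ZZ/(64\cdot203)}$$
is admissible, with $K$ the free product of eleven copies of $\kk^D$. Theorem \ref{admissible} gives a cosemisimple Hopf algebra over $\FF_5$, with antipode of finite order, that has a twist containing $B'$ as a Hopf subalgebra.
\end{exa}

\end{document}
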